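# Precision-Aware Decomposition of Single-Qudit Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gate on a $d$-level system is executed as a sequence of pulses, each driving one allowed transition. Transition-aware elimination realizes any gate with $d(d-1)/2$ pulses, and parameter counting excludes a shorter exact sequence for generic gates. We show that this count can be beaten at finite precision, with the same pulses and no auxiliary levels. On the star and complete bipartite graphs of trapped-ion qudits, every gate can be realized to operator-norm error $\varepsilon$ with at most

$$(1+o(1))\,\frac{d^2}{2}\,\frac{\log(1/\varepsilon^2)}{\log(d/\varepsilon^2)}$$

pulses, as $d\to\infty$ and $\varepsilon\to0$. At fixed error the count is $O(d^2/\log d)$. The algorithm runs in randomized polynomial time and accepts arbitrary selection rules, with a saving governed by the smallest connected dominating set of the transition graph. For the trapped-ion graphs we prove that the count is optimal within a factor $2+o(1)$. For the line graph of a superconducting qudit we prove that no saving is possible.

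## I. Introduction

Qudit processors store information in more than two levels of each physical carrier [1]. They have been demonstrated with trapped ions [2], including a single ion with 25 levels [3]. Selection rules permit only some transitions between the levels, so a gate must be compiled into pulses on those transitions. The length of this sequence controls the duration and the error of the gate.

For neighboring-level transitions, $d(d-1)/2$ pulses suffice [4, 5]. Brennen, O'Leary and Bullock established the same count for every connected transition graph [6]. Drozhzhin, Kiktenko, Fedorov and Nikolaeva developed it into the transition-aware QR decomposition (TAQR), which also exploits sparsity of the gate [7] and has since been adapted for experiments [8]. A pulse has two real parameters, and a unitary has $d(d-1)$ parameters apart from diagonal phases. Hence the count cannot be lowered for the exact realization of a generic gate.

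Hardware never realizes a gate exactly, which makes the count at finite precision the relevant quantity. Frerix and Bruna asked whether $o(d^2)$ plane rotations can then suffice. They proved that generic matrices need $\Omega(d^2/\log d)$ rotations at fixed operator-norm error [9]. Their algorithm and that of Ref. [10] search for short approximations greedily. We know of no earlier bound that lowers the leading term $d^2/2$ for all gates.

Logarithmic savings are known in other models. They go back to Lupanov's grouping of equal rows of a Boolean matrix [11], which also underlies optimal CNOT synthesis [12]. Linear computation coding approximates real matrices by sparse non-unitary factors [13]. Berry et al. recently obtained $O(d^2/\log d)$ operations for adaptive Clifford+$T$ circuits on $O(d)$ qubits [14]. These constructions use operations or workspace that a single qudit does not have.

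In this work, we attain the order $d^2/\log d$ with native pulses and determine the dependence on precision. The elimination order, whose freedom was pointed out in Ref. [7], is chosen so that the pulses that clear one column also shrink several others. We borrow the grouping of rows from Ref. [11] and its repetition in rounds from sieve algorithms [15]. Unbiased rounding keeps the accumulated error small in operator norm.

## II. Qudit Hardware Operations

We use the model of Ref. [7]. The levels are the vertices of a connected graph $\mathcal G$. For each edge $ij$, the pulse $\mathsf R^{ij}(\theta,\phi)$ acts on $\{|i\rangle,|j\rangle\}$ as

$$\begin{pmatrix}\cos\frac\theta2&-\iota e^{-\iota\phi}\sin\frac\theta2\\ -\iota e^{\iota\phi}\sin\frac\theta2&\cos\frac\theta2\end{pmatrix}.\tag{1}$$

Phase shifts are virtual and are not counted. They can all be commuted to the end of a sequence.

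Let $N_{\mathcal G}(\varepsilon)$ be the least $N$ such that every $U\in U(d)$ has an approximation $V$ made of at most $N$ pulses and phase shifts, with $\|U-V\|\le\varepsilon$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $|\cdot|$ for the Euclidean norm. Logarithms are binary. For a set $J$ of levels, $e_J$ is the matrix formed by the corresponding columns of the identity $I$.

Fix a connected dominating set $H$ of $h<d$ levels, for instance the interior vertices of a spanning tree. We call these levels *hubs* and the others *leaves*, and we assign each leaf to an adjacent hub. Star and complete graphs have $h=1$, and complete bipartite graphs have $h\le2$.

We need two elementary operations. The first is the elimination of Refs. [6, 7].

**Lemma 1.** *Let $S\supseteq H$, and let $J\subseteq S$ consist of $k$ leaves. Any $k$ orthonormal columns supported on $S$ can be mapped to $e_J$ with $\sum_{t=1}^k(|S|-t)$ pulses inside $S$.*

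*Proof.* Clear the first column along a spanning tree of $S$ rooted at its destination. By orthogonality, the other columns now vanish on that level. Remove the level, which keeps $S$ connected, and repeat. ∎

**Lemma 2 (merge).** *Let $\mathcal K$ be a set of leaves with a common hub, and let $a\in\mathbb C^{\mathcal K}$. With $|\mathcal K|+1$ pulses one can apply a unitary that acts only on $\mathcal K$ and moves $a$ onto one of its levels, called the representative.*

*Proof.* Swap the representative with the hub. Clear the other $|\mathcal K|-1$ entries using the hub as pivot, and undo the swap. ∎

## III. Approximate Decomposition for Trapped-Ion and Superconducting Hardware

For a superconducting qudit, allowing an error does not help. This is a consequence of the Bruhat decomposition [16].

**Proposition 1.** *On the line graph, $N_{\mathcal G}(\varepsilon)=d(d-1)/2$ for all $0\le\varepsilon<1$.*

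*Proof.* Let $\mathcal T$ be the group of invertible upper triangular matrices. Each invertible matrix lies in exactly one cell $\mathcal T\pi\mathcal T$ with $\pi$ a permutation, and its lower-left corners have the same ranks as those of $\pi$. Multiplication by a pulse on neighboring levels either preserves $\pi$ or multiplies it by an adjacent transposition. So $N$ pulses produce a permutation with at most $N$ inversions.

Let $U$ reverse the order of the levels. All its square lower-left corners are unitary, so those of $V$ are invertible if $\|U-V\|<1$. The only permutation with this property is the reversal, which has $d(d-1)/2$ inversions. ∎

For trapped ions, one pulse can clear several entries of a row if the row is proportional to the pivot row. We create such proportionalities by perturbing the matrix.

The decomposition proceeds in *stages*. A stage starts with a unitary $W$ on $n$ *live* levels, which include all hubs. Initially $W=U$. The stage removes a prescribed set $J$ of $k$ leaves as follows.

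- Put $B=We_J$. Find a perturbation $E$, a pulse sequence $G$ on the live levels and a small set $S\supseteq H\cup J$ such that $G(B+E)$ is supported on $S$. Put $F=W^\dagger E$.

- Choose a $k$-dimensional subspace that contains the columns of $e_J+F$ and is mapped by $GW$ into the span of $S$. By polar decomposition, it has an orthonormal basis $e_Jc+s$ with $c\succeq0$ and $e_J^\dagger s=0$. Thus $c^2+s^\dagger s=I$, and for some $k\times k$ matrix $Y$,

$$e_J+F=(e_Jc+s)Y.\tag{2}$$

- Form the direct rotation [17] onto this subspace. In blocks corresponding to $J$ and the other live levels, it is the unitary

$$C=\begin{pmatrix}c&-s^\dagger\\ s&I-s(I+c)^{-1}s^\dagger\end{pmatrix}.\tag{3}$$

- The columns $GWCe_J$ are orthonormal and supported on $S$. Lemma 1 gives a sequence $G'$ with $G'GWC=I\oplus W'$. The next stage starts from $W'$.

After $m=\lfloor(d-h)/k\rfloor$ stages, fewer than $h+k$ levels remain, and we decompose the remaining unitary exactly. Let $\Gamma$ be the product of all pulses and phases, and extend the rotations $C_j$ by the identity. Then $\Gamma UC_1\cdots C_m=I$. The output is

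$$V=\Gamma^\dagger=UQ,\qquad Q=C_1\cdots C_m.\tag{4}$$

The rotations $C_j$ are never executed. Their product is the error.

The case $k=2$ already halves the leading term, with small explicit constants, if the error is averaged over input states.

**Proposition 2.** *On the star graph, for every $U$ and every integer $M\ge1$, there is a $V$ with at most $d^2/4+(3M+1)d/2$ pulses and $\|U-V\|_F^2/d\le12/M$.*

*Proof.* In each stage, draw $M$ independent uniformly random complex lines in $\mathbb C^2$. For each live leaf outside $J$, replace its row $x$ of $B$ by $1+1/M$ times its projection onto the nearest line.

The squared overlap of $x/|x|$ with one line is uniform on $[0,1]$, so the largest of $M$ overlaps has mean $M/(M+1)$. By symmetry, the replacement has mean $x$ and mean squared error $|x|^2/M$. Hence, conditionally on the earlier stages, $\mathbb EF=0$ and $\mathbb E\|F\|_F^2\le2/M$. Lemma 4 in Appendix A gives $\mathbb E\|U-V\|_F^2\le12d/M$.

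Merging the rows on each line takes at most $n-3+M$ pulses and leaves $|S|\le M+3$. Lemma 1 takes at most $2M+3$ more. Summing $n+3M$ over $n=d,d-2,\dots$ with $n\ge3$, and adding at most one final pulse, gives the count. ∎

## IV. Approximate Decomposition for Qudit with Arbitrary Selection Rules

We now treat the operator norm, an arbitrary precision and an arbitrary graph. Put

$$L=\log(1/\varepsilon^2),\qquad \Lambda=\log(d/h).$$

**Theorem 1.** *There is an absolute constant $\kappa$ such that, for every connected graph with a connected dominating set of size $h<d$ and every $0<\varepsilon\le1/2$,*

$$N_{\mathcal G}(\varepsilon)\le\frac{d^2}{2}\cdot\frac{L}{L+\Lambda}\left(1+\frac{\kappa}{\sqrt{\min(L,\Lambda)}}\right).\tag{5}$$

*Given $U$ and $H$, a randomized algorithm finds such a sequence in $\mathrm{poly}(d)$ arithmetic operations with probability at least $1/2$.*

The algorithm has positive integer parameters $b,r,w$. A stage clears $k=r+w$ columns at about the cost of $r$. Define

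$$\delta=2^{-b},\qquad \sigma=\frac{\varepsilon}{64\sqrt d},\qquad T=\left\lceil b+7+\frac{L+\Lambda}{2}\right\rceil,\qquad M=(T+2)\,2^{2w(b+4)}.$$

We require

$$br\ge L/2+6,\qquad 9k^2hM\le d.\tag{6}$$

The first condition says that $\delta^r\le\sigma\sqrt d$.

The basic step clears one column and shrinks $w$ others.

**Lemma 3 (sweep).** *Let $\mathcal O$ be a set of leaves. Let $a\in\mathbb C^{\mathcal O}$ satisfy $|a|^2\le2$ and $|a_i|\ge\sigma$ for all $i$, and let $X$ be a matrix with rows $x_i\in\mathbb C^w$, $i\in\mathcal O$. There are at most $hM$ disjoint merges, using at most $|\mathcal O|+hM$ pulses, with the following effect. Outside the representatives, $a$ vanishes and $X$ has Frobenius norm at most $\delta\|X\|_F$.*

*Proof.* Put $\xi=\|X\|_F$ and $z_i=x_i/a_i$. We assign a center $\zeta_i$ to each row.

- If $|z_i|\le\delta\xi/2$, take $\zeta_i=0$.

- Suppose that $z_i$ lies in a shell $\rho<|z|\le2\rho$, where $\rho=2^{t-1}\delta\xi$ and $0\le t<T$. Among the ratios in this shell, select a maximal subset with mutual distances greater than $\delta\rho/2$, and let $\zeta_i$ be its nearest element. Then $|z_i-\zeta_i|\le\delta|z_i|/2$. Comparing volumes, the subset has at most $(1+8/\delta)^{2w}\le2^{2w(b+4)}$ elements.

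- Otherwise $|z_i|>2^{T-1}\delta\xi\ge\xi/(\sigma\sqrt h)$, so $|x_i|>\xi/\sqrt h$. There are fewer than $h$ such rows. Take $\zeta_i=z_i$.

Group the rows by hub and center. This gives at most $hM$ classes. The residuals $y_i=x_i-a_i\zeta_i$ satisfy

$$\sum_i|y_i|^2\le|a|^2\delta^2\xi^2/4+\delta^2\xi^2/4\le\delta^2\xi^2.$$

Merge each class with respect to $a$. This moves both $a$ and the matrix with rows $a_i\zeta_i$ onto the representatives. What remains of $X$ on the other levels is part of a unitary image of the residuals. ∎

We can now construct $E$, $G$ and $S$ for one stage. Keep a working copy of $B$ to which every pulse is applied, and call its last $w$ columns $X$. Initially the levels in $H\cup J$ are *closed* and the other live levels are *open*. After every merge we close the representative.

- **Step 1.** For $t=1,\dots,r$, let $a$ be column $t$ on the open levels. Replace each entry with $|a_i|<\sigma$ by $\pm\sigma e^{\iota\arg a_i}$, independently, with probabilities $(1\pm|a_i|/\sigma)/2$. Here $\arg0=0$. The column had not been rounded before, so now $|a|^2\le1+d\sigma^2\le2$. Sweep the open levels with $a$ and $X$.

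- **Step 2.** Call an open row of $X$ *heavy* if $|x_i|^2>\sigma^2w$. While more than $d/k$ rows are heavy, sweep only the heavy rows, using the auxiliary vector $a_i=1/\sqrt d$. Then close the remaining heavy rows.

- **Step 3.** On the open levels, round the real and imaginary parts of each entry of $X$ to a neighboring multiple of $\sigma$, independently and without bias. Merge each class of equal rows with a common hub, using a constant vector.

Let $S$ be the final set of closed levels and $G$ the product of all merges. A cleared column stays zero on the open levels, because later merges act only on open levels. So the final working copy is supported on $S$. It equals $G(B+E)$ with

$$E=\sum_{t=1}^{r+1}G_t^\dagger D_t,\tag{7}$$

where $D_t$ is the change made by the $t$-th rounding and $G_t$ is the product of the preceding merges.

**Proposition 3.** *Under conditions (6), the algorithm uses at most*

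$$\frac{d^2}{2}\cdot\frac{r+9}{r+w}\tag{8}$$

*pulses, and $\|U-V\|\le\varepsilon$ with probability at least $1-3e^{-3d}$.*

*Proof.* We count the pulses first. Step 1 processes at most $rn$ rows. Afterwards, the open rows of $X$ have total squared norm at most $\delta^{2r}w\le\sigma^2dw$.

Step 2 does not touch light rows. So before its round $t=0,1,\dots$, the heavy rows have total squared norm at most $4^{-t}\sigma^2dw$, and there are at most $4^{-t}d$ of them. Thus Step 2 has at most $k$ rounds and processes at most $4d/3$ rows in total.

In Step 3, a rounded row divided by $\sigma$ is a vector in $\mathbb Z^{2w}$ with $\ell_1$ norm at most $\sqrt2w+2w\le4w$. There are at most $2^{2w}\binom{6w}{2w}\le2^{8w}\le M$ such vectors. This step therefore processes at most $d$ rows in at most $hM$ classes.

Altogether there are at most $r+k+1\le2k$ rounds of merges, so $|S|\le h+k+d/k+2khM$. Including Lemma 1, the stage costs at most

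$$rn+\tfrac73d+2khM+k|S|\le rn+\tfrac{10}3d+6k^2hM\le rn+4d.$$

Summing over the stages and adding the final exact decomposition gives at most

$$r\left(\frac{d^2}{2k}+d\right)+\frac{4d^2}{k}+\frac{(h+k)^2}{2}.$$

By (6), $rd\le d^2/(9k)$ and $h+k\le2d/(9k)$. This proves (8).

For the error, note that every elementary rounding error is a phase times a centered real variable confined to an interval of length at most $2\sigma$. Let $Z$ be a fixed $n\times k$ matrix. By Hoeffding's lemma [18], conditionally on everything before the $t$-th rounding,

$$\mathbb E\exp\operatorname{Re}\operatorname{tr}(Z^\dagger G_t^\dagger D_t)\le\exp(\sigma^2\|Z^{(t)}\|_F^2/2).$$

Here $Z^{(t)}$ consists of the columns of $Z$ in the positions being rounded. Each column is rounded once, and $W$ is fixed by the earlier stages. Iterating the conditional expectations in (7), we obtain, conditionally on the earlier stages,

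$$\mathbb E\exp\operatorname{Re}\operatorname{tr}(Z^\dagger F)\le\exp(\sigma^2\|Z\|_F^2/2)\quad\text{for all }Z.\tag{9}$$

Lemma 5 in Appendix A now gives $\|Q-I\|\le60\sigma\sqrt d<\varepsilon$ with the stated probability. ∎

*Proof of Theorem 1.* Put $\mu=\min(L,\Lambda)$, and let $\Lambda_0$ be a large absolute constant. If $\Lambda\le\Lambda_0$ or $L>\Lambda^2$, then $\Lambda/L\le\Lambda_0^{3/2}/\sqrt\mu$, and the exact decomposition already satisfies (5). Otherwise choose

$$b=\lceil\sqrt\mu\rceil,\qquad r=\left\lceil\frac{L+12}{2b}\right\rceil,\qquad w=\left\lfloor\frac{\Lambda-\sqrt\Lambda}{2b+8}\right\rfloor.$$

Both $k$ and $T$ are $O(\Lambda^2)$, and $M\le(T+2)2^{\Lambda-\sqrt\Lambda}$. For large $\Lambda_0$, it follows that $w\ge1$ and that (6) holds. Moreover,

$$2b(r+9)\le L\left(1+\frac{52}{\sqrt\mu}\right),\qquad 2br\ge L,\qquad 2bw\ge\Lambda\,\frac{1-4/\sqrt\Lambda}{1+4/b}.$$

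Substitution in (8) gives (5). The algorithm consists of polynomially many greedy selections, roundings and standard operations on matrices of size at most $d$. ∎

Success can be checked by computing $\|U-V\|$, and the algorithm can be repeated if necessary.

## V. Comparison with Existing Decomposition Methods

To assess Theorem 1, we need a lower bound with an explicit leading constant. The following result sharpens the covering arguments of Refs. [9, 19]. It is proved in Appendix B.

**Theorem 2.** *For every connected graph of maximum degree $\Delta$ and every $0<\varepsilon\le1/2$,*

$$N_{\mathcal G}(\varepsilon)>\frac{\frac12d(d-1)(L-8)-9d}{L+\log(d\Delta)+6}.\tag{10}$$

*The gates that can be approximated with at most this number of pulses have Haar measure at most $(3/4)^d$. This remains true if only $\|U-V\|_F\le\varepsilon\sqrt d$ is required.*

Suppose that $h\le d^{1-\gamma}$ for a fixed $\gamma>0$. For large $d$, and uniformly in $\varepsilon\le2^{-8}$, the two theorems give

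$$N_{\mathcal G}(\varepsilon)=\Theta\!\left(\frac{d^2\log(1/\varepsilon)}{\log(d/\varepsilon)}\right).\tag{11}$$

The same holds for graphs of bounded radius $\varrho$, since a pulse of the star can be simulated with $2\varrho-1$ allowed pulses. If $h=d^{o(1)}$, $d\to\infty$ and $\varepsilon\to0$, the bounds (5) and (10) differ by a factor of at most $2+o(1)$.

**Table I.** Leading-order worst-case pulse counts for star, complete bipartite and complete graphs.

| Error $\varepsilon$ | Exact elimination [6, 7] | Theorem 1 | Theorem 2 (lower bound) |
|---|---|---|---|
| small constant | $d^2/2$ | $O(d^2/\log d)$ | $\Omega(d^2/\log d)$ |
| $d^{-1/4}$ | $d^2/2$ | $d^2/6$ | $d^2/10$ |
| $d^{-1/2}$ | $d^2/2$ | $d^2/4$ | $d^2/6$ |
| $d^{-1}$ | $d^2/2$ | $d^2/3$ | $d^2/4$ |
| $d^{-\alpha}$ | $d^2/2$ | $\alpha d^2/(2\alpha+1)$ | $\alpha d^2/(2\alpha+2)$ |

Thus a constant fraction of the pulses is saved at every inverse-polynomial precision. If $U$ is real, all steps can be carried out with real rotations and signs. This answers the question of Ref. [9] affirmatively in operator norm and shows that the lower bound proved there has the correct order.

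The shorter sequence also improves the additive error estimate used in Ref. [7]. If each pulse has operator-norm error at most $p$, exact elimination guarantees total error at most $\varepsilon_0=pd(d-1)/2$. Our sequence guarantees $\varepsilon+pN_{\mathcal G}(\varepsilon)$. Take $h=d^{o(1)}$ and $\varepsilon=\varepsilon_0/\log d$. For $\varepsilon_0=d^{-\alpha}$, the total error is then at most

$$\left(\frac{2\alpha}{2\alpha+1}+o(1)\right)\varepsilon_0.$$

For constant $\varepsilon_0$, it is $O(\log\log d/\log d)$ and tends to zero.

These advantages are asymptotic. Proposition 2 beats $d(d-1)/2$ once $d>6M+4$, which means several thousand levels for a mean squared error of one percent. The constants in Proposition 3 require far larger $d$. We claim no improvement at the dimensions benchmarked in Ref. [7], and we have performed no numerical experiments.

## VI. Conclusions

We have shown that $d(d-1)/2$ is not the true cost of a single-qudit gate at finite precision. At fixed error, $o(d^2)$ pulses suffice whenever the transition graph has a connected dominating set of size $o(d)$. For the trapped-ion graphs, we have determined the optimal count asymptotically to within a factor of two. Exact elimination uses the same worst-case count on all connected graphs, but approximation separates them: the line admits no saving at all.

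Three questions remain open. They are the exact leading constant, the optimal count on bounded-degree graphs other than the line, and the usefulness of grouping rows at experimentally accessible dimensions.

## Appendix A: Accumulation of Errors

We attach the index $j$ to the objects of stage $j$ and pad $F_j$ and $s_j$ with zeros to size $d\times k$. Write $e_j=e_{J_j}$ and $Q_j=C_1\cdots C_j$, with $Q_0=I$.

**Lemma 4.** *If each $F_j$ has zero mean conditionally on the earlier stages, then $\mathbb E\|Q-I\|_F^2\le12\sum_j\mathbb E\|F_j\|_F^2$.*

*Proof.* Consider one stage, and put $O=e_Jc+s$. By (2),

$$(I-OO^\dagger)e_J=-(I-OO^\dagger)F.$$

The left side has squared Frobenius norm $k-\operatorname{tr}c^2=\|s\|_F^2$. Therefore

$$\operatorname{tr}(I-c)\le\|s\|_F^2\le\|F\|_F^2.$$

By (3), the Hermitian part of $I-C$ is positive semidefinite with trace $2\operatorname{tr}(I-c)\le2\|F\|_F^2$. Its anti-Hermitian part is $e_Js^\dagger-se_J^\dagger$.

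Equation (2) also gives $sY=(I-e_Je_J^\dagger)F$ and $Y=c+O^\dagger F$. So $sY$ has conditional mean zero, and

$$\|s-sY\|_1\le\operatorname{tr}(I-c)+\|s\|_F\|F\|_F\le2\|F\|_F^2.$$

Thus $\|\mathbb E(I-C)\|_1\le6\,\mathbb E\|F\|_F^2$, with expectations conditional on the earlier stages. The claim follows from

$$\|Q-I\|_F^2=2\operatorname{Re}\sum_j\operatorname{tr}\,Q_{j-1}(I-C_j),$$

because $Q_{j-1}$ is a unitary determined by those stages. ∎

**Lemma 5.** *If every stage satisfies (9) and $\sigma\sqrt d\le1/80$, then $\|Q-I\|\le60\sigma\sqrt d$ with probability at least $1-3e^{-3d}$.*

*Proof.* We first apply the standard net argument [18]. Let $\Theta_j$ be contractions determined by the stages before $j$, and let $\Phi=(\Theta_1F_1\ \cdots\ \Theta_mF_m)$. Fix unit vectors $u$ and $v=(v_1,\dots,v_m)$. Applying (9) successively with $Z=\lambda\Theta_j^\dagger uv_j^\dagger$ gives

$$\mathbb E\exp(\lambda\operatorname{Re}u^\dagger\Phi v)\le e^{\lambda^2\sigma^2/2}.$$

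Hence $\operatorname{Re}u^\dagger\Phi v>5\sigma\sqrt d$ has probability at most $e^{-25d/2}$. Each of the two unit spheres has a $1/4$-net with at most $9^{2d}$ points, and $\|\Phi\|$ is at most twice the maximum over these nets. So

$$\Pr\left(\|\Phi\|>10\sigma\sqrt d\right)\le9^{4d}e^{-25d/2}\le e^{-3d}.\tag{A1}$$

Let $P_j$ project onto the levels that are live after stage $j$. We use (A1) for the three choices $\Theta_j=I$, $P_j$ and $Q_{j-1}P_j$, and assume that all three norms are at most $10\sigma\sqrt d$.

The first choice gives $\|F_j\|\le1/2$. By (2), $\|Y_j^{-1}\|\le2$ and $s_j=P_jF_jY_j^{-1}$. Treat the final levels as a block $m+1$ with $c_{m+1}=I$ and $s_{m+1}=0$. Order the levels by block, and define the $d\times d$ matrices

$$\mathbf s=(s_j)_j,\qquad \hat{\mathbf s}=(Q_{j-1}s_j)_j,\qquad A=(Q_{j-1}e_j)_j,\qquad \mathbf c=\bigoplus_jc_j.$$

The other two choices give $\|\mathbf s\|,\|\hat{\mathbf s}\|\le\eta$, where $\eta=20\sigma\sqrt d\le1/4$.

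It remains to bound $Q-I$ deterministically. We collect the product into block matrices, in the spirit of the compact WY representation [20]. Later rotations fix $e_j$, so $Qe_j=Q_{j-1}(e_jc_j+s_j)$. That is,

$$Q=A\mathbf c+\hat{\mathbf s}.\tag{A2}$$

Telescoping and using (3), we also have

$$Q_{l-1}e_l-e_l=-\sum_{j<l}Q_{j-1}\left(e_j+s_j(I+c_j)^{-1}\right)s_j^\dagger e_l.$$

Since $s_j^\dagger e_l=0$ for $j\ge l$, the sum may be extended over all $j$. Hence

$$A-I=-\left(A+\hat{\mathbf s}(I+\mathbf c)^{-1}\right)\mathbf s^\dagger.\tag{A3}$$

This gives $\|A-I\|\le(1+\|A-I\|+\eta)\eta$, and so $\|A-I\|\le5\eta/3$. Also $\|I-\mathbf c\|\le\max_j\|s_j\|^2\le\eta/4$. By (A2),

$$\|Q-I\|\le5\eta/3+\eta/4+\eta<3\eta.\qquad∎$$

## Appendix B: Proof of the Lower Bound

If the right side of (10) is negative, there is nothing to prove. Otherwise let $N\le d^2/2$ be its integer part. By inserting trivial pulses, we may assume that each sequence has exactly $N$ pulses followed by a diagonal unitary.

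*Counting the transitions.* Move each pulse to the earliest possible layer by commuting it past pulses on disjoint levels. This is the Cartier–Foata normal form [21]. Every pulse after the first layer shares a level with a pulse of the preceding layer. Mark one such level for each pulse, and mark either level of each pulse in the first layer.

The pattern is determined by the marked levels of the first layer together with two items per pulse: its unmarked level, and which of its two levels are marked in the next layer. So there are at most $2^d(4\Delta)^N$ patterns.

*Rounding the angles.* The block (1) depends linearly on the unit vector

$$\left(\cos\tfrac\theta2,\ \sin\tfrac\theta2\cos\phi,\ \sin\tfrac\theta2\sin\phi\right).$$

Take a maximal $\rho$-separated subset of the unit sphere, with $\rho^2=\varepsilon^2/d$. By comparing areas, it has at most $16/\rho^2$ points. Every unit vector has inner product at least $1-\rho^2/2$ with one of these points, so their convex hull contains the ball of radius $1-\rho^2/2$.

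We can therefore replace the pulses independently by random pulses from this set, in such a way that each block is multiplied by $1-\rho^2/2$ on average. The mean of each pulse is a contraction at trace distance $\rho^2$ from the original. Telescoping shows that the new product $\tilde V$ satisfies $\|V-\mathbb E\tilde V\|_1\le N\rho^2$. Thus

$$\mathbb E\|V-\tilde V\|_F^2=2\operatorname{Re}\operatorname{tr}V^\dagger(V-\mathbb E\tilde V)\le2N\rho^2\le\varepsilon^2d,$$

and some outcome has $\|V-\tilde V\|_F\le\varepsilon\sqrt d$.

Rounding each final phase to one of $\lceil\pi/\varepsilon\rceil\le4/\varepsilon$ equally spaced values adds at most $\varepsilon\sqrt d$. So every approximable $U$ is within Frobenius distance $3\varepsilon\sqrt d$ of one of at most

$$2^d(4\Delta)^N(16d/\varepsilon^2)^N(4/\varepsilon)^d\tag{B1}$$

fixed unitaries.

*Measure of a ball.* Given its predecessors, column $u_j$ of a Haar-random $U$ is uniform on a unit sphere of real dimension $q_j=2(d-j)+1$. A ball of radius $t$ contains at most a fraction $t^{q_j}$ of this sphere, because surface area is monotone for nested convex bodies.

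Fix a unitary $V$ with columns $v_j$, and suppose that $\|U-V\|_F\le\tau\sqrt d$. By the Cauchy–Schwarz inequality, there are positive integers $n_j$ with $|u_j-v_j|\le n_j\tau$ and $\sum_jn_j\le2d$. There are at most $4^d$ such tuples, and each has $\prod_jn_j\le2^d$. Since $q_j\le2d$ and $\sum_jq_j=d^2$,

$$\Pr\left(\|U-V\|_F\le\tau\sqrt d\right)\le4^d(4\tau)^{d^2}.\tag{B2}$$

Multiplying (B1) by (B2) with $\tau=3\varepsilon$, we find that the approximable gates have measure at most

$$(64d\Delta/\varepsilon^2)^N\,384^d\,(12\varepsilon)^{d(d-1)}.$$

By the choice of $N$ and $2\log12<8$, this is at most $(384/512)^d=(3/4)^d$. ∎
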